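\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Cy}{\operatorname{Cy}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\bl}{\bar\lambda}
\newcommand{\Hs}{H_{\rm st}}
\newcommand{\Hc}{H_{\rm cy}}

\begin{document}
\title{The genus of the Erd\H{o}s--R\'enyi random graph\\ in the critical windows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The genus $g(n,m)$ of the random graph $G(n,m)$ is known up to a factor $1+o(1)$ throughout the supercritical range, except in the windows $m=\Theta(n^{1+1/j})$, $j\ge2$. We prove that for $m\sim cn^{1+1/j}$ the ratio $g(n,m)/m$ converges in probability to a continuous function of $c$. We give a variational formula for this function for all $c$, and a closed form for small $c$.

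In these windows the genus is governed by a packing problem for $(j+1)$-cycles, and the main work is to show that such problems have limits. It follows, for example, that the triangle packing number of $G(n,cn^{3/2})$ and the size of its largest triangle-free subgraph also converge after division by $n^{3/2}$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background and motivation}

The genus $g(G)$ of a graph $G$ is the least genus of an orientable surface in which $G$ embeds. We write $g(n,m)$ for the genus of the uniform random graph $G(n,m)$ with $n$ vertices and $m$ edges.

Following Archdeacon and Grable~\cite{AG}, R\"odl and Thomas~\cite{RT} showed that with high probability (whp)
\begin{equation}\label{RT}
g(n,m)=(1+o(1))\frac{jm}{2(j+2)}\qquad\text{if }n^{1+\frac1{j+1}}\ll m\ll n^{1+\frac1j},
\end{equation}
and that $g(n,m)\sim m/6$ if $m=\Theta(n^2)$. Dowden, Kang and Krivelevich~\cite{DKK} settled all supercritical $m\le n^{1+o(1)}$. What remains is the sequence of windows $m=\Theta(n^{1+1/j})$, $j\ge 2$. There $g(n,m)/m$ was only known to lie between the two neighbouring values in~\eqref{RT}, and its exact behaviour is posed as an open problem in~\cite{DKK}. The same gap occurs for random bipartite graphs~\cite{JM}.

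The windows differ in kind from the other ranges. Elsewhere, almost all faces can be given the shortest available length. In a window, each edge lies in a Poisson number of $(j+1)$-cycles, and an optimal embedding must choose among cycles that compete for edges. For a sparse random optimisation problem of this sort, even the existence of a limit is in question.

The usual tool for such questions is interpolation~\cite{BGT}. It needs a convexity property which is not apparent here. It also needs independent constraints, and the cycles of $G(n,m)$ are far from independent: for example, they all cross every cut an even number of times. A closely related problem, packing triangles in $G(n,cn^{3/2})$, has been studied in connection with Tuza's conjecture, where bounds were obtained~\cite{BDZ,KP}.

\subsection{Main results}

Our first theorem covers every point of every window.

\begin{Theorem}\label{main}
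For every integer $j\ge2$ there is a continuous function $\gamma_j$ on $(0,\infty)$ with the following property. If $m\sim cn^{1+1/j}$ and $\epsilon>0$, then with probability $1-e^{-\Omega(m)}$
\[
|g(n,m)-\gamma_j(c)m|\le\epsilon m .
\]
The function $\gamma_j$ is given by the variational formula~\eqref{formula}. It tends to $\frac{j}{2(j+2)}$ as $c\to0$ and to $\frac{j-1}{2(j+1)}$ as $c\to\infty$.
\end{Theorem}

The formula is an optimisation over random colourings of an infinite tree of cycles, subject to entropy inequalities. We do not evaluate it for all $c$, but at the start of each window the answer is explicit.

\begin{Theorem}\label{explicit}
Let $\lambda=(2c)^j\le1/j$, and let $\mu$ be the positive solution of $\mu=\lambda(1+\mu)^je^{-j\mu}$. Then
\[
\gamma_j(c)=\frac{j-a}{2(j+2)},\qquad\text{where}\quad a=2-\Big(2+\mu+\frac{j}{j+1}\mu(1+\mu)\Big)e^{-\mu}.
\]
\end{Theorem}

The method is not specific to the genus.

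\begin{Theorem}\label{packing}
Let $j\ge2$ and $m\sim cn^{1+1/j}$. After division by $m$, each of the following converges in probability to a constant depending only on $j$ and $c$:
\begin{itemize}
\item[(i)] the maximum number of edge-disjoint $(j+1)$-cycles in $G(n,m)$;
\item[(ii)] the maximum number of edges in a $C_{j+1}$-free subgraph of $G(n,m)$.
\end{itemize}
\end{Theorem}

\subsection{Techniques and outline of the paper}

We encode an optimal embedding as a colouring, and take a local limit $\nu$ along a sequence of sizes where the genus is smallest. For every other large size we then \emph{plant} $\nu$, by choosing a coloured graph with these local statistics at random. The aim is to show that the underlying graph has relative entropy $o(m)$ with respect to $G(n,m)$.

We bound this relative entropy by a potential $U(M)$, where $M$ describes what can be inferred about the colours from the graph. We then show that $U(M)>0$ would allow us to compute, from any colouring with limit $\nu$, a labelling whose expected number of copies is exponentially small. That is impossible, since $\nu$ came from typical graphs.

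Several ingredients have precedents. Our entropy is an analogue for cycles of Bowen's $f$-invariant~\cite{Bow} and the Bordenave--Caputo entropy~\cite{BC}. Its relation to colourings of random regular graphs is studied in~\cite{BBS}. Planting~\cite{AC}, pinning~\cite{Mon}, and the description of posteriors by fixed points~\cite{CKPZ,DM} come from work on random constraint satisfaction and inference. The monotonicity of $U$ is modelled on coding theory~\cite{KYMP}, and Lemma~\ref{endog} is an endogeny statement in the sense of~\cite{AB}. Turning directed cycles into faces is the strategy of~\cite{RT}.

Section~\ref{prelim} contains definitions and tools, and states the two propositions on which everything rests. Section~\ref{count} counts graphs with given statistics, Section~\ref{extract} constructs $\nu$, Section~\ref{obs} studies $U$, and Section~\ref{plant} analyses the planted graph. We deduce the theorems in Section~\ref{genus} and discuss open problems in Section~\ref{disc}.

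\section{Preliminaries}\label{prelim}

\subsection{Notation and definitions}

Fix $j\ge2$ and $c>0$, let $m\sim cn^{1+1/j}$, and put
\[
\ell=j+1,\qquad N=\tbinom n2,\qquad p=2m/n^2,\qquad \lambda=(2c)^j=\lim n^{j-1}p^j,\qquad \bl=\lambda j/\ell .
\]
Unless another length is specified, a \emph{cycle} has length $\ell$ and a \emph{path} has length $j$. An \emph{arc} is an edge with a direction, and $k_e$ is the number of cycles through $e$. A \emph{colouring} gives each arc one of $q$ colours, where $q$ is fixed. We often regard a graph as a sequence of edges.

We write $H$ for entropy and $D(\cdot\|\cdot)$ for relative entropy. A term $o_\zeta(1)$ vanishes when first $n\to\infty$ and then $\zeta$ tends to its limit. Families $\mathcal G_n$ have an asymptotic property if every sequence $G_n\in\mathcal G_n$ has it, and a random graph has it whp if it lies whp in such a family. Countably many such properties can be combined by diagonalisation.

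A \emph{kernel} is a real function on $[n]^2$, with cut norm $\|W\|=n^{-2}\max_{A,A'}|\sum_{A\times A'}W|$ and product $W\circ W'(u,v)=n^{-1}\sum_wW(u,w)W'(w,v)$. A \emph{weighting} $f$ is a bounded non-negative function on the arcs of a graph. We identify it with the kernel equal to $f/p$ on arcs and to $0$ elsewhere. Its average over the pairs of classes of a vertex partition $\cP$ is $f_\cP$.

\begin{Definition}
A sequence of graphs is \emph{pseudorandom} if any fixed number of weightings $f$ are within $o(1)$ of uniformly bounded kernels $W_f\ge0$ for which the following hold.
\begin{itemize}
\item[(P1)] For $k>\ell$, summing over distinct $v_1,\dots,v_k$ and reading indices modulo $k$,
\[
(pn)^{-k}\sum\prod_if_i(v_iv_{i+1})=n^{-1}\sum_uW_{f_1}\circ\dots\circ W_{f_k}(u,u)+o(1).
\]
\item[(P2)] Let $f$ be the indicator of a subgraph $G'$. For $1\le i\le k$, let $w_i(P)$ be the product of weightings $f_{i1},\dots,f_{ij}$ of $G'$ along a path $P$. Put $\mu=\lambda W_f^{\circ j}$ and $\mu_i=\lambda W_{f_{i1}}\circ\dots\circ W_{f_{ij}}$. Then for all $A,A'$,
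\[
\sum_{(u,v)\in A\times A'}\ \sum_{(P_1,\dots,P_k)}\prod_iw_i(P_i)=\sum_{A\times A'}e^{-\mu}\prod_i\mu_i+o(n^2),
\]
where $(P_1,\dots,P_k)$ runs over the enumerations of the set of \emph{all} $u$--$v$ paths of $G'$.
\end{itemize}
\end{Definition}

Thus (P2) says that, however the arcs are labelled, the paths joining a random pair form a Poisson process. By the dense counting lemma, both right-hand sides are Lipschitz in the cut norm on bounded kernels. So any bounded kernels at distance $d$ from the weightings may be used, with normalised error $O(d)+o(1)$.

A colouring may treat different sets of vertices differently. To record this, we give each vertex a \emph{type} in $\{0,1\}^{\mathbb N}$. Let $\cP_R$ be the partition by the first $R$ digits, with classes of size $o(n)$ merged into the others. A sequence of weightings is \emph{flat} if $\lim_R\limsup_n\|f-f_{\cP_R}\|=0$.

A \emph{branch} is built from a root arc by joining its ends with finitely many new paths, then doing the same on every new edge, and so on. Its vertices have types and its arcs have colours. Exploring cycles from an arc $e$ of a graph gives a branch $T_e$, up to any depth at which no vertex is met twice; we then call $e$ \emph{tree-like} to that depth. Leaving out one cycle $C$ through $e$ gives $T_{e,C}$.

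The record $T^R$ consists of the first $R$ generations of $T$, with $R$ digits of each type, in which the paths at any edge having more than $R$ of them are replaced by a special symbol. It takes finitely many values. Functions of some $T^R$ are called \emph{local}.

Let $\nu$ be a law on branches that is invariant under reversing the root. It is \emph{neutral} if, when colours are forgotten, the edges carry independent Poisson$(\lambda)$ numbers of paths and the types are independent with a common atomless law $\pi$. Types are then distinct, so they give canonical directions to edges and a canonical order to paths. Let $\nu_{xy}$ be $\nu$ conditioned on the types $x,y$ of the root. We associate three further laws with $\nu$.
\begin{itemize}
\item Under $\nu_0$, the root has uniform colours and Poisson$(\lambda)$ paths, and all these vertices have independent $\pi$-types. Each edge of each path, with types $x,y$ say, carries an independent branch with law $\nu_{xy}$.
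\item Under $\rho_0$, a cycle has independent $\pi$-types, and its edges carry independent branches $T_0,\dots,T_j$ in the same way.
\item The law $\rho$ of the branches on an actual cycle is given by $\lambda\E_\rho\varphi(T_0,P)=\E_\nu\sum_P\varphi(T-P,P)$. Here $P=(T_1,\dots,T_j)$ runs over the paths at the root of $T$.
\end{itemize}
We call $\nu$ \emph{consistent} if $\rho$ is invariant under the symmetries of the cycle. We call it \emph{soft} if the density $s=d\nu/d\nu_0$ exists and is bounded away from $0$ and $\infty$. By Mecke's formula, the same then holds for $\kappa=d\rho/d\rho_0=s(T_0+P)/s(T_0)$.

\begin{Definition}
A sequence of coloured typed graphs with $(1+o(1))m$ edges is \emph{tame with limit $\nu$}, where $\nu$ is neutral, if
\begin{itemize}
\item[(T1)] it is pseudorandom and $\sum_ek_e^2\le(\lambda^2+\lambda+o(1))m$;
\item[(T2)] the type of a random vertex converges in law to $\pi$, and for each $R$ a random arc $e$ is whp tree-like to depth $R$, with $T^R_e$ converging to its law under $\nu$;
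\item[(T3)] the weighting $e\mapsto\varphi(T_e)$ is flat for every local $\varphi\ge0$.
\end{itemize}
\end{Definition}

For a pair $uv$ with given colours, let $T^\circ_{uv}$ be the branch formed from the $u$--$v$ paths by hanging $T_e$ on each of their edges $e$. In a tame sequence, (P2) and (T3) show that
\begin{equation}\label{nuzero}
T^\circ_{uv}\text{ converges in law to $\nu_0$ for a uniform pair with uniform colours.}
\end{equation}

A \emph{rule} is a measurable function $Y$ of a branch with finitely many values. It gives each cycle $C$ the labels $Y(T_{e,C})$, where $e$ runs over the arcs of $C$. Put
\begin{align*}
\Sigma(Y)={}&H_\nu(\text{labels of all cycles through the root}\mid\text{types on the root and these cycles})\\
&-\bl\,H_\rho(\text{labels of the cycle}\mid\text{its types}).
\end{align*}
Let $\Sigma^c(Y)$ be the same, with the root colours included among the labels in the first term. Both quantities change little when $Y$ is changed, within its range, on a set of small probability. For soft $\nu$ we can therefore approximate any rule by a local one.

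An \emph{extension} of $\nu$ adds further digits to the types, independently at each vertex, with a law depending only on the old type.

\begin{Definition}
A law $\nu$ is \emph{admissible} if it is neutral, consistent and soft, and $\Sigma(Y)\ge0$ for every rule $Y$ on every extension of $\nu$.
\end{Definition}

This definition does not involve $n$. Our theorems follow from the next two statements.

\begin{Proposition}\label{A}
Let $\mathcal A_n$ be sets of coloured graphs. Suppose that for infinitely many $n$, $G(n,m)$ has a colouring in $\mathcal A_n$ with probability at least $1/2$. Then for every $\epsilon>0$ there is, along a subsequence, a tame sequence with an admissible limit whose members differ from members of $\mathcal A_n$ in at most $\epsilon m$ coloured edges.
\end{Proposition}

\begin{Proposition}\label{B}
Let $\nu$ be admissible. Then for all $n$ there is a random coloured graph, tame with limit $\nu$, whose uncoloured edge sequence has relative entropy $o(m)$ with respect to a sequence of independent uniform pairs.
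\end{Proposition}

\subsection{Key facts}

We use the Azuma and bounded differences inequalities and the sparse regularity lemma~\cite{Koh} freely. We also need three further results.

\emph{Han's inequality} \cite[Chapter 4]{BLM}. If $Q$ is a product measure, then $D(P\|Q)$ is at most the sum over $i$ of the expected relative entropy, with respect to $Q_i$, of coordinate $i$ given all the others.

\emph{Wu's inequality} \cite{Wu}. Let $Q$ be a Poisson process with finite intensity $\eta$, let $F=dP/dQ>0$, and put $r=F(\xi+z)/F(\xi)$. Then $D(P\|Q)\le\E_{\xi\sim P}\int(r\log r-r+1)\,\eta(dz)$.

\emph{The sparse counting lemma} \cite[Theorem 1.6(ii)]{CGSS}. Let $F$ be strictly $2$-balanced, with $2$-density $d_2=(e(F)-1)/(|F|-2)$. For all $d,\delta>0$ there is $\epsilon>0$ such that the following holds whp when $\eta>0$ is fixed and $p'\gg n^{-1/d_2}$. Represent the vertices of $F$ by disjoint sets of size $n'\ge\eta n$, and its edges by $(\epsilon,p')$-regular subgraphs of $G_{n,p'}$ with $m'\ge dp'n'^2$ edges each. Then there are $(1\pm\delta)(m'/n'^2)^{e(F)}n'^{|F|}$ canonical copies of $F$.

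\begin{Lemma}\label{host}
For fixed $B$, whp all subgraphs of $G_{n,Bp}$ are pseudorandom and have only $o(m)$ edges that are not tree-like to a given depth. Moreover, whp the uncoloured graph $G(n,m)$ is tame for every choice of types converging to an atomless law.
\end{Lemma}

\begin{proof}
Joining two vertices of a subgraph by a new route with $a$ edges multiplies its expected count by $\Theta(n^{a-1}p^a)$. This is $\Theta(1)$ if $a=j$ and $o(1)$ if $a<j$. Hence almost all edges are tree-like, and tuples of distinct $u$--$v$ paths that are not internally disjoint contribute $o(n^2)$ in total.

By the Bonferroni inequalities, (P2) now reduces to counting weighted copies of the graphs $\Theta_k$, which consist of $k$ internally disjoint paths with common ends. For $k=1$ all degrees are $O(pn)$, so the weightings can be replaced by kernels one at a time. The graphs $\Theta_k$ with $k\ge2$ and $C_k$ with $k>\ell$ are strictly $2$-balanced, with $2$-density less than $j/(j-1)$. For these, round the weightings and take a sparse regular partition. Apply the sparse counting lemma to tuples of dense regular pairs, thinned at random to equal densities. The other pairs are negligible, because every edge lies in $O(1)$ times the average number of copies~\cite{Spe}. This proves (P1) and (P2).

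For a fixed choice of types, the method of moments gives (T2) and the bound on $\sum k_e^2$. It also shows that whp $\max k_e=n^{o(1)}$. On graphs with this last property, $\sum_e\varphi(T_e)$ is $n^{o(1)}$-Lipschitz in the edges. Extend it to all graphs with the same Lipschitz constant. The extension deviates by $\epsilon m$ with probability at most $\exp(-mn^{-o(1)})$, so (T2) holds simultaneously for all $e^{O(n)}$ choices of the first $R$ digits. Using the indicators of $A$ and $A'$ as two more digits gives (T3).
\end{proof}

\begin{Lemma}\label{gronwall}
Let $\cP$ have classes of linear size. Suppose that a random process of $O(m)$ steps changes finitely many weightings, on $O(1)$ arcs per step. Let $d$ be the largest current value of $\|f-f_\cP\|$, and let $d=o(1)$ initially. Suppose that, while $d$ is below some positive constant, the conditional expectation $h$ of each one-step change satisfies $\|h-h_\cP\|\le(O(d)+o(1))/m$. Then whp $d=o(1)$ throughout.
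\end{Lemma}

\begin{proof}
By Azuma's inequality and $m\gg n$, the martingale parts are $o(1)$ on all $4^n$ sets $A\times A'$ at all times. Now apply Gronwall's inequality.
\end{proof}

\section{Counting labelled graphs}\label{count}

In this section we show that $\Sigma$ is the growth rate of the expected number of labellings.

A \emph{labelling} assigns labels from a fixed finite set to the arcs, and to the pairs $(e,C)$ with $e$ an arc of the cycle $C$. Given $\cP$, the \emph{star} of an arc lists the classes and labels on its edge and on the cycles through it, taken in random order. Its \emph{shape} is the star without labels. Let $\Hs(\cP)$ be the entropy of the star of a uniform arc given its shape. Let $\Hc(\cP)$ be the entropy of the labels $(e,C)$ of a uniform cycle, read from a uniform arc, given its classes.

Let $f_\tau(e)$ be the probability that the star of $e$ is $\tau$. A refinement $\cP'$ of $\cP$ is \emph{$\delta$-regular} if
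\[
\sum_\tau\sum_{X,X'\in\cP'}\big\|(f_\tau-(f_\tau)_{\cP'})1_{X\times X'}\big\|\le\delta .
\]
For tame graphs, the sparse regularity lemma gives such a refinement with boundedly many classes.

\begin{Lemma}\label{upper}
Take a tame family of uncoloured graphs with $m$ edges and fixed types. Let $\cP=\cP_R$ with $R\ge0$, and let $\epsilon>0$. There is $\delta>0$ such that the following holds for all fixed $k,z$ and large $n$. At most $N^me^{(z+\epsilon)m}$ labelled edge sequences from the family have a $\delta$-regular $\cP'$ with at most $k$ classes and
\[
\Hs(\cP)-\bl\Hc(\cP')\le z .
\]
Apart from $j$ and $c$, the number $\delta$ depends only on $\epsilon$, the label set, and a lower bound on the proportions of the classes of $\cP$.
\end{Lemma}

If the labels come from a local rule $Y$ on a tame coloured sequence, then the hypothesis holds with $z=\Sigma(Y)+\epsilon$. Indeed, by martingale convergence and (T3), we may take $R$ large and $\cP'=\cP_{R'}$ with $R'$ larger still.

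\begin{Lemma}\label{lower}
Let $\nu$ be neutral and consistent. For every $n$ there are types, a number $m'=(1-o(1))m$, and a set $\mathcal B_n$ of coloured sequences of $m'$ edges, closed under reordering, such that $\mathcal B_n$ is tame with limit $\nu$ and
\[
|\mathcal B_n|\ge N^{m'}\exp\big((\liminf_R\Sigma^c(T^R)-o(1))m\big).
\]
\end{Lemma}

\begin{proof}[Proof of Lemmas~\ref{upper} and~\ref{lower}]
\emph{Set-up.} \emph{Mark} a graph by directing each edge, ordering the cycles at each edge, and choosing a starting arc on each cycle. A tame graph has $e^{J_0m+o(m)}$ markings, for a constant $J_0$. Each edge now has a list of \emph{slots}, one for each cycle through it. The \emph{shape} of a slot records the classes along the cycle and the position of the edge in it. Its \emph{kind} also records the labels of the cycle. The \emph{state} of an edge is its marked star.

Insert the edges in order, edge $i$ at time $t=i/m$. A slot is \emph{closing} if its edge is the last of its cycle. Any other slot is \emph{open} from its insertion until its cycle is closed. A \emph{script} is a sequence of states together with the set of closing slots.

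To follow a script for one step, we choose a pair $uv$ in the prescribed classes, a bijection from the closing slots to all the $u$--$v$ paths, and an open slot of the right kind on every edge of these paths. The number of choices is given by (P2), applied to the weightings that count open slots of each kind.

In a random order, a slot inserted at time $t$ is closing with probability $t^j$, and a given slot is open at time $t$ with probability $t-t^\ell$. We consider only \emph{typical} scripts, in which the shapes are neutral and the closing slots have these frequencies. If there are no labels and all weightings are within $o(1)$ of their $\cP$-averages, then a step has $(a+o(1))n^2$ choices, where
\[
a=\pi_x\pi_y\,e^{-\lambda t^j}\prod_{\text{closing slots}}b\,(t-t^\ell)^j .
\]
Here $\pi_x,\pi_y$ are the proportions of the prescribed classes, and $b>0$ depends only on the shape of the slot. Since $\sum k_e^2=O(m)$, any $\zeta m$ steps contribute $o_\zeta(1)m$ to $\sum|\log a|$. Define a constant $J$ by
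\[
\#\{\text{typical unlabelled scripts}\}\cdot e^{-J_0m}\prod(an^2)=N^me^{Jm+o(m)} .
\]
We shall prove both lemmas with an extra factor $e^{Jm}$. With no labels, the upper bound and Lemma~\ref{host} then give $J\ge0$, and the lower bound gives $J\le0$. So $J=0$. Note that labels multiply the number of scripts by $e^{\Hs(\cP)m+o(m)}$.

\smallskip
\emph{Upper bound.} The set to be counted is closed under reordering. By bounded differences, after discarding edges near those with large $k_e$, almost all orders and markings have the frequencies above, up to $o(m)$, for every kind and on every set $A\times A'$. It suffices to count these.

Choose $\zeta$ small, then $\Delta$ large, then $\delta$ small. Fix $\cP'$, and fix the joint frequencies of the kind of a slot and the $\cP'$-classes of its edge; there are $e^{o(m)}$ possibilities. Let $r$ be the conditional frequency of the kind of a slot, given its shape and these two classes. Let $H_r$ be the average of $-\log r$ over all slots. Then $H_r\ge\Hc(\cP')-o(1)$, so labels multiply the number of scripts by at most $e^{(z+\bl H_r+o(1))m}$.

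Call a step \emph{wild} if the new edge, or an edge of a cycle it closes, has more than $\Delta$ slots. By (T1), the wild steps and the slots involved in them number $o_\Delta(1)m$. We specify the wild steps in advance.

In any other step, give each choice the weight $\prod(r+\zeta)^{-1}$, the product being over the open slots used. Consider the open slots of one kind on edges with at most $\Delta$ slots, weighted in this way. Since $r/(r+\zeta)\le1$, regularity puts them within $O_{\Delta,\zeta}(\delta)$ of a kernel bounded by that of all open slots of the same shape. By (P2), the choices have total weight at most $(a+o_\delta(1))n^2$.

In a wild step, give each choice the reciprocal of the number of choices that use the same pair. The total weight is then at most $n^2$. Altogether, the outcomes of one script have total weight at most $e^{\epsilon m/3}\prod(an^2)$.

On the other hand, each outcome uses $(\bl+o(1))m$ open slots, which form a typical sample of all slots. The wild steps reduce its weight by a factor $e^{o_\Delta(1)m}$, by (T1) and Cauchy--Schwarz. So each outcome has weight at least $e^{(\bl H_r-\epsilon/3)m}$. Dividing, and summing over scripts, proves the bound.

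\smallskip
\emph{Lower bound.} Fix $R$. Use the colours and the rule $T^R$ as labels, and take $\cP=\cP_{R'}$ with $R'$ so large that $\Hs-\bl\Hc$, computed under $\nu$, is close to $\Sigma^c(T^R)$. Draw the states independently from $\nu$, and make each slot at time $t$ closing with probability $t^j$.

Delete the edges with more than $\Delta$ slots, the edges after time $1-\zeta$, and the edges before time $\zeta$ that have a closing slot. Here $\Delta$ is large in terms of $\zeta$. The first and third deletions affect only $O(\zeta^\ell m)$ slots. By consistency, at every time $t\in[\zeta,1-\zeta]$ the proportion of open slots of each kind is therefore $(1+o_\zeta(1))(t-t^\ell)$.

Follow such a script, making each choice uniformly at random and avoiding existing edges and pairs with intersecting paths. Track the edges by state and the open slots by kind. There are $O(1)$ choices at each pair. So, for as long as there are $\Omega(n^2)$ choices in all, rejection sampling places the process inside some $G_{n,Bp}$, and (P2) applies. Conversely, (P2) gives $\Omega(n^2)$ choices while the weightings are close to their $\cP$-averages. Applying (P2) with the pair, or one weighting, restricted to $A\times A'$ verifies the hypothesis of Lemma~\ref{gronwall}.

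Hence whp the process finishes, with all weightings within $o(1)$ of their averages throughout. Each closed cycle multiplies the number of choices by $r^j$, where $r$ is now the probability of its labels given its classes. Thus the script has at least $e^{-(\bl\Hc+o_\zeta(1))m}\prod(an^2)$ outcomes.

In an outcome, no edge lies in more cycles than it has slots, and all but $o_\zeta(1)m$ slots are filled. In every state, the label of the edge on each cycle is computed from its colours, its classes and the labels on its other cycles. By induction on the depth, all but $o_\zeta(1)m$ labels are the true values $T^R_{e,C}$. So the marked coloured graph determines the script up to $e^{o_\zeta(1)m}$ possibilities. It satisfies (T1), and it satisfies (T2) and (T3) for functions of $T^R$ up to $o_\zeta(1)$.

Keep the most common number of edges. Let $R,R'\to\infty$ and $\zeta\to0$ slowly, and close the set under reordering. Pseudorandomness survives this diagonalisation, since at every stage the whole graph is within $o(1)$ of a kernel bounded by $1$.
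\end{proof}

\section{Extracting a limit: proof of Proposition~\ref{A}}\label{extract}

We first randomise the colouring, to make the limit soft, and then choose the types.

\begin{proof}[Proof of Proposition~\ref{A}]
Given $G=G(n,m)$ with its edges in random order, choose a colouring $\sigma$ with probability proportional to $e^{-\beta d(G,\sigma)}$. Here $d(G,\sigma)$ is the least size of the symmetric difference with a member of $\mathcal A_n$, and $\beta=(2\log q+1)/\epsilon$. If $G$ has a colouring in $\mathcal A_n$, then $d(G,\sigma)\le\epsilon m$ with probability at least $1-e^{-m}$.

Replacing one coloured edge changes $\beta d$, and the logarithm of the normalising sum, by at most $2\beta$ each. Hence each coloured edge, given the earlier ones, has density between $e^{-5\beta}$ and $e^{5\beta}$ with respect to the uniform law on unused coloured pairs.

Consider the last $K=\lceil n\log^2n\rceil$ edges, and compute $T^\circ$ in the graph formed by the others. Whp, for every local $\varphi\ge0$ and \emph{every} choice of types, the following hold up to $o(1)$:
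\begin{itemize}
\item the average of $\varphi(T_e)$ over all edges equals the average of $\varphi(T^\circ_e)$ over the last $K$, since these form a random sample;
\item the latter is within a factor $e^{5\beta}$ of the average of $\varphi(T^\circ_{uv})$ over all coloured pairs, by Azuma's inequality.
\end{itemize}
In both cases the failure probability $e^{-\Omega(K)}$ beats the $e^{O(n)}$ choices of digits.

Also, by Lemma~\ref{upper} and a union bound over $\cP$, for each $\epsilon'>0$ whp $G$ has no labelling that satisfies the hypothesis of that lemma with error $\epsilon'$ and $z=-2\epsilon'$. Fix a sequence of coloured graphs with $d\le\epsilon m$, with all these properties, and with those of Lemma~\ref{host}.

Start with types that encode $v/n$, and list the local indicator functions $\varphi_1,\varphi_2,\dots$ for these types. Given further digits, and a subsequence on which $T_e$ converges in law, define the energy
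\[
\sum_i2^{-i}\,\E\big(\E[\varphi_i\mid\text{uncoloured branch with all its types}]\big)^2 .
\]
At stage $k$, add digits and pass to a subsequence so as to come within $1/k$ of the largest energy still attainable. Diagonalising gives types, with limit $\nu$, for which no further digits increase the energy.

In the limit, any further digits are then conditionally independent of the colours. By Lemma~\ref{host} they are neutral, so they produce an extension of $\nu$. Taking the indicators of $A$ and $A'$ as further digits proves (T3). Every extension of $\nu$ arises by adding digits with suitable frequencies, and the resulting sequence is tame for the same reason.

The law $\nu$ is consistent, because a cycle can be read from any of its arcs. It is soft by~\eqref{nuzero} and the two properties listed above. Finally, a rule on an extension with $\Sigma(Y)<0$ could be taken to be local, and would give one of the excluded labellings.
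\end{proof}

\section{Observations of a branch}\label{obs}

This section does not involve finite graphs. Fix a neutral, consistent and soft law $\nu$.

A \emph{view} consists of a number $\theta\in(0,1]$ and a decision whether colours are visible. Put $\chi=2\log q$ if they are, and $\chi=0$ otherwise. Each path of a branch is independently declared \emph{visible} with probability $\theta$, and these declarations become part of the branch. In a given view we define $\Sigma(Y)$ using only the visible cycles, with the root colours included if they are visible, and with $\theta\bl$ in place of $\bl$. The two views with $\theta=1$ give the earlier $\Sigma$ and $\Sigma^c$.

An \emph{observation} $M$ is a random variable, jointly distributed with $T\sim\nu$, that determines the types of the root. Different branches are observed independently. A rule is regarded as an observation by adding the root types. We write $M'\preceq M$ if $M'$ can be simulated from $M$, and $M'\equiv M$ if the two give the same law of the posterior on $T$.

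The observation $\Phi M$ shows the root types, the root colours if they are visible, and the visible paths at the root, with $M$ applied to each branch on them. Define
\begin{align*}
\St(M)&=D(\text{law of $\Phi M$ under $\nu$}\,\|\,\text{its law under }\nu_0),\\
\Cy(M_0,\dots,M_j)&=D(\text{law of $(M_i(T_i))_i$ under $\rho$}\,\|\,\text{its law under }\rho_0),\\
U(M)&=\St(M)-\theta\bl\Cy(M),\qquad\text{where }\Cy(M)=\Cy(M,\dots,M).
\end{align*}
Both $\St$ and $\Cy$ are bounded and monotone.

The order $\preceq$ is the convex order on posterior laws~\cite{Str}, so it is preserved by limits. A monotone sequence of observations can be coupled so that its posteriors form a martingale or a reverse martingale, and so it has a limit. Approximating $s$ and $\kappa$ in $L^2$ by sums of products shows that $\Phi$, $\St$ and $\Cy$ commute with such limits.

For a rule $Y$ we have
\begin{equation}\label{identity}
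\Sigma(Y)=\chi-U(Y)+H\big((Y(T-P))_{P\text{ visible}}\mid\Phi Y\big).
\end{equation}
To see this, let $h=-\E_\rho\log\nu(Y(T_0)\mid\text{root types})$. Given the types, the entropy of $\Phi Y$ is $\chi+\theta\lambda jh-\St(Y)$, and that of the labels of a cycle is $\ell h-\Cy(Y)$. The terms in $h$ cancel.

Our goal is to remove the last term of~\eqref{identity}.

\begin{Proposition}\label{rule}
If $\Phi M\preceq M$ and $\epsilon>0$, then some local rule $Y$ has $\Sigma(Y)\le\chi-U(M)+\epsilon$.
\end{Proposition}

We begin with two inequalities for $M'\preceq M$. Under $\nu_0$, given $\Phi M'$, the finer observations on different paths are independent. Han's inequality and the definition of $\rho$ give
\begin{equation}\label{han1}
\St(M)-\St(M')\le\theta\lambda\big[\Cy(\Phi M,M,\dots,M)-\Cy(\Phi M,M',\dots,M')\big].
\end{equation}
Han's inequality under $\rho_0$, together with consistency, gives
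\begin{equation}\label{han2}
\Cy(M',M,\dots,M)-\Cy(M')\le\tfrac j\ell\big[\Cy(M)-\Cy(M')\big].
\end{equation}

Let $E_\eta M$ show only the root types with probability $\eta$, and show $M$ otherwise.

\begin{Lemma}\label{descent}
Let $\Phi M\preceq M$ and $0\le\eta\le\frac12$. Then $(E_\eta\Phi)^kM$ decreases to a fixed point $M^\eta$ of $E_\eta\Phi$, and $U(M^\eta)\ge U(M)-O(\eta)$.
\end{Lemma}

\begin{proof}
The operator is monotone, so the sequence decreases. Let $L$ and $L'=E_\eta\Phi L$ be consecutive terms. In~\eqref{han1} for $L,L'$, replace $\Phi L$ by $L'$ in the first argument. The new bracket is a mixture of the old one, with weight $1-\eta$, and a non-negative term. So~\eqref{han2} gives
\[
\St(L)-\St(L')\le\frac{\theta\bl}{1-\eta}\big[\Cy(L)-\Cy(L')\big].
\]
Now sum along the sequence.
\end{proof}

We next choose an extremal observation. Let $\varphi_1,\varphi_2,\dots$ be the indicators of a countable generating algebra. By martingale convergence there are uniformly bounded functions $\kappa_a$, each a finite linear combination of products of these indicators, with $\E_{\rho_0}(\kappa-\kappa_a)^2\le4^{-a}$. Put
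\[
V_a(M)=\E\big(\E[\varphi_a\mid M]\big)^2,\qquad
S_a(M)=\sum_{i=0}^j\E_{\rho_0}\big(\E_{\rho_0}[\kappa-\kappa_a\mid M(T_i),(T_{i'})_{i'\ne i}]\big)^2,
\]
and $S=\sum_a(2^{-a}V_a+2^aS_a)$. Then $S$ is bounded, strictly monotone, and continuous under monotone limits.

Fix $\epsilon'>0$. Call $L'$ a \emph{successor} of $L$ if $\Phi L'\preceq L'\preceq L$ and $(U-\epsilon'S)(L')\ge(U-\epsilon'S)(L)$. Starting from $M$, choose at stage $k$ a successor whose value of $S$ is within $1/k$ of the infimum. The limit $M_*$ satisfies
\[
U(M_*)\ge U(M)-\epsilon'\sup S,
\]
and every successor of $M_*$ is equivalent to $M_*$. By Lemma~\ref{descent} with $\eta=0$, we have $\Phi M_*\equiv M_*$.

\begin{Lemma}\label{endog}
The posterior given $M_*$ is almost surely a function of $T$.
\end{Lemma}

\begin{proof}
As $\eta\downarrow0$, the observations $M_*^\eta$ increase to a fixed point of $\Phi$. By Lemma~\ref{descent} this is a successor of $M_*$, so it is equivalent to $M_*$.

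Let $X=\E[\varphi_a\mid\Phi^kM_*]$ and $X'=\E[\varphi_a\mid(E_\eta\Phi)^kM_*]$, coupled in the natural way. Then
\[
\E(X-X')^2\le V_a(M_*)-V_a(M^\eta_*).
\]
Given $T$, the variable $X$ is a function of independent observations at depth $k$. Given also the erasures, $X'$ depends only on those observations that survive, and each survives with probability $(1-\eta)^k$. The Hoeffding decomposition of $X$ therefore gives
\[
\E(X-X')^2\ge\big(1-(1-\eta)^k\big)\,\E\operatorname{Var}(X\mid T).
\]
The law of $(T,X)$ does not depend on $k$. Let $k\to\infty$ and then $\eta\to0$.
\end{proof}

We may thus take $M_*$ to be a function of $T$. Equivalent functions of $T$ determine one another, so $M_*$ determines $\Phi^kM_*$ for every $k$.

Choose $a$ large and then $\delta$ small. Let $Y_0$ be the rule that rounds, to precision $\delta$, the posterior means given $M_*$ of the indicators occurring in $\kappa_a$. Let $M'$ show the part of $T$ reached through visible paths, with its types, its colours if they are visible, and the value of $Y_0$ at each of its edges, including the root. Then $\Phi M'\preceq M'\preceq M_*$.

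\begin{Lemma}\label{generator}
We have $M'\equiv M_*$.
\end{Lemma}

\begin{proof}
Work under $\rho_0$. Let $k_*$ be the conditional expectation of $\kappa$ given $M_*$ on every edge of the cycle, and $k'$ that given $M'$ on every edge. Let $k_i$ be that given $M_*$ on edge $i$ and $M'$ elsewhere. By~\eqref{han1}, $\Phi M_*\equiv M_*$ and consistency,
\[
U(M_*)-U(M')\le\frac{\theta\lambda}\ell\,\E\Big[k_*\log\frac{k_*}{\prod_ik_i/k'^{\,j}}\Big].
\]
The denominator is a probability density, by conditional independence. Write $k_i=k'+u_i$ and $k_*=k'+\sum_iu_i+w$. Relative entropy is at most the $\chi^2$-distance, and all our densities are bounded above and below. Hence
\[
U(M_*)-U(M')\le C\Big(\E w^2+\sum_{i\ne i'}\E u_i^2u_{i'}^2\Big),
\]
where $C$ does not depend on $a$ or $\delta$.

The terms $u_i$ and $w$ are linear in $\kappa$, so we may split them according to $\kappa=\kappa_a+(\kappa-\kappa_a)$. The parts coming from $\kappa-\kappa_a$ are uniformly bounded. By the Efron--Stein and Jensen inequalities, their second moments are at most $S_a(M_*)-S_a(M')$.

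For the parts coming from $\kappa_a$, let $d_i$ be the largest difference between the posterior means, given $M_*$ and given $M'$ on edge $i$, of an indicator occurring in $\kappa_a$. Since $M'$ includes $Y_0$, we have $d_i\le\delta$. The part of $u_i$ is $O_a(d_i)$, and that of $w$ is $O_a(\delta\sum_id_i)$. Also $\E d_i^2=O_a(S(M_*)-S(M'))$. Therefore
\[
U(M_*)-U(M')\le\big(O(2^{-a})+O_a(\delta^2)\big)\big(S(M_*)-S(M')\big)\le\epsilon'\big(S(M_*)-S(M')\big).
\]
So $M'$ is a successor of $M_*$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{rule}]
By Lemma~\ref{generator}, $\Phi M'\equiv\Phi M_*\equiv M_*$, so $\Phi M'$ determines $Y_0$. Let $Y_R$ be the finite record of $M'$, truncated in the same way as $T^R$. Then $U(Y_R)\to U(M_*)$.

The value of $Y_R$ is determined by $\Phi Y_R$ and $Y_0$. So the last term of~\eqref{identity} for $Y_R$ is at most $\theta\lambda H_\rho(Y_0(T_0)\mid\Phi Y_R(T_0))$. This tends to $0$, because $Y_0$ has a fixed finite range. Take $\epsilon'$ small and $R$ large, and approximate $Y_R$ by a local rule.
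\end{proof}

\section{Planting a limit: proof of Proposition~\ref{B}}\label{plant}

Let $\nu$ be admissible. In this section $\chi=2\log q$, and
\[
s_*=D(\nu\|\nu_0),\qquad c_*=D(\rho\|\rho_0),\qquad u_*=s_*-\bl c_* .
\]
By~\eqref{identity}, $\Sigma^c(T^R)\to\chi-u_*$. Choose a uniform member of the set $\mathcal B_n$ from Lemma~\ref{lower}. Its coloured edges are exchangeable. Let $D_i$ be the relative entropy of the first $i$ of them with respect to independent uniform coloured pairs. Then
\begin{equation}\label{Dtotal}
D_i\le D_{m'}\le(u_*+o(1))m .
\end{equation}

\begin{Lemma}\label{increment}
For fixed $t<1$, we have $D_{i+1}-D_i\le s_*+o(1)$ for all $i\le tm$.
\end{Lemma}

\begin{proof}
Take the view with visible colours and $\theta=t^j$, and the observation $M=T$. Wu's inequality, applied to the invisible paths at the root, gives $\St(T)\ge s_*-(1-\theta)\lambda c_*$. Hence
\[
tU(T)\ge ts_*-\lambda c_*(t-t^\ell/\ell)\ge u_*-(1-t)s_* .
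\]

The first $tm$ edges form a random subset. Call a path visible if it lies in this subset; this reproduces the view. Label the subgraph by its colours and by the local rule from Proposition~\ref{rule}. By bounded differences and (T3), whp the subgraph is tame with parameter $\theta\lambda$, its stars have the limiting law, and their weightings are flat. So by Lemma~\ref{upper}, it lies whp in a set whose probability under the uniform law is at most $e^{-(U(T)-3\epsilon)tm}$. Thus $D_{tm}\ge(u_*-(1-t)s_*-o(1))m$.

By exchangeability the increments of $D_i$ are non-decreasing, so~\eqref{Dtotal} finishes the proof.
\end{proof}

We now reveal a little information, to make the posterior stable. Let $\xi_i$ list the first $\lceil\log n\rceil$ coloured edges met in a breadth-first exploration of cycles from edge $i$. Its entropy is $O(\log^2n)$. Let $\Pi_a$ consist of the pairs $(I,\xi_I)$ for the first $a$ of a sequence of independent uniform indices $I$, where $a\le L=\lceil n\log^7n\rceil$.

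Let $t\to1$ slowly in Lemma~\ref{increment}. Since $H(\Pi_L)=O(n\log^9n)$, the chain rule gives an index $i_0=(1-o(1))m$ such that
\begin{equation}\label{nextedge}
\begin{gathered}
\text{coloured edge $i_0+1$, given the earlier ones and $\Pi_L$,}\\
\text{has expected relative entropy at most $s_*+o(1)$.}
\end{gathered}
\end{equation}
Let $G$ be the uncoloured sequence of the first $i_0$ edges, and let $\sigma$ be its colouring. Then $(G,\sigma)$ is tame with limit $\nu$. This will be our random coloured graph.

Put $K'=\lceil n\log^4n\rceil$. For a fresh index $I$, the numbers $h_a=H(\xi_I\mid I,G,\Pi_a)$ decrease, so $h_a-h_{a+K'}=o(1)$ for some $a\le L-K'$. Fix this $a$, and put $\cO=(G,\Pi_a)$. For any further variable $Z$, the joint entropy of $K'$ fresh records given their indices, $\cO$ and $Z$ is at least $K'h_{a+K'}-H(Z)$. Consequently
\begin{equation}\label{stable}
H(\xi_I\mid I,\cO,Z)\ge H(\xi_I\mid I,\cO)-o(1)\qquad\text{whenever }H(Z)=O(n\log^3n).
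\end{equation}
The same argument applies to any fixed number of \emph{replicas}, that is, independent samples of the hidden data given $\cO$.

For a uniform arc $e$ and a uniform cycle $C$ of $G$, use the colours and the rule $T^R$ as labels, and put
\[
B_R=H(\text{star of }e\mid\cO,e)-\bl H(\text{labels of }C\mid\cO,C).
\]
Here the order of the cycles at $e$, and the starting arc of $C$, are part of the conditioning.

\begin{Lemma}\label{bethe}
For fixed $R$, we have $H(\sigma\mid\cO)\le(B_R+o(1))m$.
\end{Lemma}

\begin{proof}
Label $G$ using $r$ replicas at once. By~\eqref{Dtotal}, the labelled sequence has entropy at least $i_0\log N-O(m)+rH(\sigma\mid\cO)$, with a constant independent of $r$. Apply Lemma~\ref{upper} with $\cP$ trivial, with a regular partition $\cP'$ chosen for each outcome, and with a fine grid of values $z$. It bounds this entropy by
\[
i_0\log N+m\,\E\big[\Hs(\cP)-\bl\Hc(\cP')\big]+m .
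\]

For bounded $k_e$, the empirical distribution of the $r$ stars at $e$ takes $r^{O(1)}$ values. Describing it first, and using (T1) for large $k_e$, gives
\[
\E\Hs(\cP)\le rH(\text{star of }e\mid\cO,e)+o(r).
\]
Next, let $Z$ consist of $\cP'$ and the table of frequencies that defines $\Hc(\cP')$. Then $\E\Hc(\cP')$ is at least the entropy of the $r$-fold labels of $C$ given $\cO,C,Z$. By~\eqref{stable}, this is $rH(\text{labels of }C\mid\cO,C)-o(1)$. Divide by $r$, and let $n\to\infty$ and then $r\to\infty$.
\end{proof}

From now on we use the view with $\theta=1$ and invisible colours. Let $\mathfrak m_e$ be the law of $T_e$ given $\cO$. We add digits to the types, as a function of $\cO$, so that every continuous function of $\mathfrak m_e$ gives a flat weighting. To do so, list a dense set of such functions, each depending on finitely many digits, and successively add regular partitions for longer and longer initial parts of the list. We go slowly enough to add at most $\log n$ digits.

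\begin{Lemma}\label{fixed}
After excluding values of $\cO$ of total probability $o(1)$, every sequence of values has a subsequence with the following property. The empirical law of the $\mathfrak m_e$ converges to the posterior law of an observation $M$ of an extension of $\nu$, and $\Phi M\equiv M$.
\end{Lemma}

\begin{proof}
Each estimate below holds in expectation, and so holds conditionally for almost all values of $\cO$. By tightness we may pass to a limit, which is an observation $M$ of some law $\nu'$. Let $uv$ be edge $i_0+1$, and let $\widetilde{\mathfrak m}$ be the law of its branch given $\cO$ and $uv$. We compute the limiting law of $\widetilde{\mathfrak m}$ in two ways.

\smallskip
\emph{By symmetry.} Let $G^+$ consist of $G$ and the next $K=\lceil n\log^2n\rceil$ edges, and let $\mathfrak m^+_e$ be the posteriors given $(G^+,\Pi_a)$. By~\eqref{stable}, $\mathfrak m_e^+$ is close to $\mathfrak m_e$ for almost all $e\in G$.

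The $K$ new edges are a uniform sample from $G^+$. So their empirical law of $\mathfrak m^+_e$ is close to that of all edges, simultaneously for all $e^{O(n\log n)}$ choices of added digits. Given $\cO$, these edges are exchangeable. Hence the law of $\mathfrak m^+_{uv}$ given $\cO$ converges to the posterior law of $M$.

Now consider the expected squared $\ell^2$-norm of the posterior on the colours within a fixed depth of an edge. By symmetry, it is the same for $uv$ as for a random edge, both given $(\cO,uv)$ and given $(G^+,\Pi_a)$. For a random edge these two values differ by $o(1)$, by~\eqref{stable}. As the second posterior refines the first, $\widetilde{\mathfrak m}$ is close to $\mathfrak m^+_{uv}$. So $\widetilde{\mathfrak m}$ also has the posterior law of $M$ in the limit.

\smallskip
\emph{By Bayes' rule.} Let $s_R=\E_{\nu_0}[s\mid T^R]$, using only the original types. By~\eqref{nuzero}, $s_R(T^\circ)$ has average $1+o(1)$ over all coloured pairs. At the actual new edge, $\E\log s_R(T^\circ)\to\E_\nu\log s_R=s_*-o_R(1)$. Subtract this from~\eqref{nextedge} and apply Pinsker's inequality. We find that, given $(\cO,\sigma)$, the new coloured edge has density $s_R(T^\circ)$, up to $o_R(1)$ in expected total variation.

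Take two replicas, local functions $\varphi,\varphi'$ and a continuous function $\psi$. Then
\[
\psi(\mathfrak m_e)\big[\varphi(T_e^{(1)})\varphi'(T_e^{(2)})-\mathfrak m_e(\varphi)\mathfrak m_e(\varphi')\big]
\]
has cut norm $o(1)$. This follows from~\eqref{stable}, with $Z$ consisting of the maximising sets $A,A'$ and the sign. So (P2) applies to the labels $(\mathfrak m_e,T^{(1)}_e,T^{(2)}_e)$. For a \emph{uniform} pair, the paths thus form a Poisson process whose edges carry independent copies of $M$, and the two replicas are sampled independently from the posteriors.

Let $\bar\varphi$ be the integral of $\varphi(T^\circ)$ against the product of these posteriors. It follows that the two replicas of $\varphi(T^\circ)-\bar\varphi$ have expected product $o(1)$. In other words, the mean of $\varphi(T^\circ)$ given $\cO$ and the uniform pair is $\bar\varphi+o(1)$ in $L^2$. Now tilt by the bounded density $s_R$, and let $R\to\infty$. In the limit, $\widetilde{\mathfrak m}$ is the posterior given $\Phi M$ of a branch with law $s\,\nu'_0$.

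\smallskip
Comparing the means of the two answers gives $\nu'=s\,\nu'_0$, and comparing their laws gives $\Phi M\equiv M$.

It remains to see that $\nu'$ is an extension of $\nu$. By (T3), the added digits at the two root vertices are conditionally independent, with the right laws, given the original branch. Suppose this holds for all vertices up to depth $d$ under $\nu'$. Then it holds up to depth $d+1$ under $\nu'_0$, by construction. It then holds up to depth $d+1$ under $s\,\nu'_0=\nu'$, since $s$ ignores the added digits.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{B}]
Let $M$ be as in Lemma~\ref{fixed}. Proposition~\ref{rule} and admissibility give $U(M)\le0$.

For a fixed value of $\cO$, the two entropies in $B_R$ are averages of functions of the $\mathfrak m_e$. Since $\Phi M\equiv M$, they converge to the entropy of the star given $\Phi M$, and to the $\rho$-entropy of the labels of a cycle given $M$ on each edge. Put $h=-\E_\rho\log\nu'(T_0^R\mid M)$. As in~\eqref{identity}, these two entropies are
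\[
\chi+\lambda jh-\big(s_*-\St(M)\big)+o_R(1)\qquad\text{and}\qquad\ell h-\big(c_*-\Cy(M)\big)+o_R(1).
\]
The errors are uniform in $M$, because $(T^R,M)$ lies between $T^R$ and $T$. The first expression minus $\bl$ times the second is $\chi-u_*+U(M)+o_R(1)$. Averaging over $\cO$, we get $B_R\le\chi-u_*+o_R(1)$.

Since $H(\Pi_a)=o(m)$, Lemma~\ref{bethe} gives $H(\sigma\mid G)\le(\chi-u_*+o(1))m$. The relative entropy of $G$ is $D_{i_0}-\chi i_0+H(\sigma\mid G)$, which is $o(m)$ by~\eqref{Dtotal}.
\end{proof}

\section{From cycles to faces: proofs of Theorems~\ref{main}--\ref{packing}}\label{genus}

All three parameters in our theorems change by at most $1$ when an edge is added. So they are concentrated with exponential tails, both for $G(n,m)$ and for $(1+o(1))m$ independent pairs, and the two means differ by $o(m)$. An event of probability $e^{-\Omega(m)}$ has probability $o(1)$ under any law of relative entropy $o(m)$. Therefore:
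\begin{equation}\label{transfer}
\begin{gathered}
\text{on the graph of Proposition~\ref{B}, each parameter is whp}\\
\text{within $o(m)$ of its mean on $G(n,m)$.}
\end{gathered}
\end{equation}

We must also account for faces longer than $\ell$. Let $\mathcal D$ be a set of arcs and $\cP$ a partition. A \emph{plan} assigns weights $z\ge0$ to finitely many cyclic sequences of classes, each of length more than $\ell$. We require that, for each ordered pair of classes $X,X'$, its consecutive occurrences have total weight at most the limit of $|\mathcal D\cap(X\times X')|/m$. Let $|z|$ be the sum of the weights.

\begin{Lemma}\label{faces}
Let $G$ be tame, and let $\mathcal S$ be a family of arc-disjoint directed cycles, none of which occurs in both directions. Let $\cP=\cP_R$, and let $\mathcal D$ be a set of arcs with $\|1_{\mathcal D}-(1_{\mathcal D})_\cP\|=o(1)$, at most $\epsilon m$ of which are used by $\mathcal S$. Then for every plan $z$,
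\[
m-2g(G)\ge|\mathcal S|+(|z|-\epsilon-o(1))m .
\]
\end{Lemma}

\begin{proof}
A family of arc-disjoint directed cycles of any lengths defines a partial permutation of the edges at each vertex, sending each incoming edge to the next outgoing edge. Call its components \emph{chains}. If no chain is closed, then the partial permutations extend to cyclic orders, and in the resulting embedding all the cycles are faces. By Euler's formula it therefore suffices to find a large family with few closed chains, and to delete one cycle from each of them.

Fix a large $b$. Give each chain of $\mathcal S$, including those with one edge, an independent uniform \emph{phase} in $\mathbb Z_b$. An arc not used by $\mathcal S$ then has a phase at each end, and each chain affects at most two such arcs. Give the other arcs of $\mathcal D$ independent phases. By bounded differences, whp the arcs of $\mathcal D$ with any given pair of phases are within $o(1)$ of $b^{-2}(1_{\mathcal D})_\cP$.

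We use only long cycles that leave each vertex with a phase one greater than the phase with which they entered it. Consider a sequence of $k$ classes with weight $z>0$, and one of the $b^k$ choices of entering phases. Allocate to it random sets $\mathcal D_1,\dots,\mathcal D_k$ of $(zb^{-k}-o(1))m$ arcs each, with the appropriate classes and phases. By the definition of a plan, all these sets can be taken disjoint.

Repeatedly remove a uniformly random directed $k$-cycle whose $i$th arc is in $\mathcal D_i$. While a fixed positive proportion of the arcs remains, (P1) shows that such cycles exist and verifies the hypothesis of Lemma~\ref{gronwall}. So all but $o(m)$ of the arcs get used. Discard the long cycles that share an arc with $\mathcal S$. At least $(|z|-\epsilon-o(1))m$ remain.

A closed chain that involves a long cycle has length at least $b$, because of the phases. There are at most $2m/b$ chains of this length. A shorter closed chain comes from distinct cycles of $\mathcal S$, so its edges are not tree-like to depth $b$. There are $o(m)$ such chains. Now let $b\to\infty$.
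\end{proof}

We can now state the formula. Let one of the colours be called \emph{blank}. A directed cycle is \emph{monochromatic} if its arcs all have the same non-blank colour. It is \emph{selected} if, in addition, neither its reverse nor any other directed cycle sharing an arc with it is monochromatic.

A law $\nu$ determines the number $\alpha(\nu)$ of selected cycles per edge. It also determines the number of blank arcs per edge between any two classes of $\cP_R$, and hence the plans for the blank arcs. Put $\val(\nu)=\alpha(\nu)+\inf_R\sup_z|z|$, and define
\begin{equation}\label{formula}
\gamma_j(c)=\frac12\Big(1-\sup\{\val(\nu):\ \nu\text{ admissible, with any number of colours}\}\Big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Upper bound.} Let $\nu$ be admissible, take the graph of Proposition~\ref{B}, and let $\mathcal S$ consist of its selected cycles. The blank arcs are flat. For large $R$, their limiting kernel is close in $L^1$ to its $\cP_R$-average. In each pair of classes of $\cP_{R'}$, with $R'\to\infty$ slowly, delete blank arcs or add other arcs at random so as to reach this average. This gives a set $\mathcal D$ as in Lemma~\ref{faces}, with $\epsilon=o_R(1)$. By that lemma and~\eqref{transfer}, $\limsup\E g(n,m)/m\le\gamma_j(c)$.

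\emph{Lower bound.} Let $F=\limsup(1-2\E g(n,m)/m)$ and $\epsilon>0$. For infinitely many $n$, whp $G(n,m)$ is connected, has minimum degree at least $3$, and has an embedding with at least $(F-\epsilon)m$ faces.

From each face take a shortest closed subwalk. Facial walks do not backtrack, so we obtain arc-disjoint directed cycles of length at least $3$. None occurs in both directions, as this would force a vertex of degree $2$. Only $o(m)$ of them are shorter than $\ell$, and at most $\epsilon m$ are longer than $2/\epsilon$. Discard these.

Give each remaining $\ell$-cycle a random non-blank colour, and make all other arcs blank. Any other directed $\ell$-cycle is monochromatic with probability at most $1/(q-1)$. So for large $q$ there is a colouring with at most $\epsilon m$ such spurious cycles. Let $\mathcal A_n$ consist of the coloured graphs obtained in this way, and apply Proposition~\ref{A} with $\epsilon^2$.

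By (T1) and Cauchy--Schwarz, the changed edges lie in $O(\epsilon m)$ cycles. So all but $O(\epsilon m)$ of our $\ell$-cycles are selected, and all but $O(\epsilon m)$ of our longer cycles are present and blank. For each $R$, counting the latter by their sequences of classes gives a plan, on a subsequence. The admissible limit thus has $\val(\nu)\ge F-O(\epsilon)$. Hence $\liminf\E g(n,m)/m\ge\gamma_j(c)$.

Concentration gives the probability bound. The function $c\gamma_j(c)$ is $1$-Lipschitz, so $\gamma_j$ is continuous. Its limits at $0$ and $\infty$ follow from~\eqref{RT}, on letting $c$ vary slowly with $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{explicit}]
Since $j\lambda\le1$, branches are almost surely finite. Let $b(G)$ be the largest number of distinct cycles that cover each edge at most twice. Call the root of a finite branch \emph{free} if some maximum family covers it at most once.

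Suppose that exactly $X$ paths at the root carry only branches with free roots. Then adding the root increases $b$ by $\min(2,X)$, and the root is free exactly when $X\le1$. Hence $X$ is Poisson with mean $\mu=\lambda x^j$, where $x=(1+\mu)e^{-\mu}$.

Write $\phi(\lambda)=\E\min(2,X)=2-(2+\mu)e^{-\mu}$. Inserting the edges in random order gives $b/m\to\int_0^1\phi(\lambda t^j)\,dt$. The number in the theorem is $a(\lambda)=\phi(\lambda)-\bl x^\ell$. Since $d\phi/d\mu=x$, we have $a'(\lambda)=x^\ell/\ell$. So the integrand is the derivative of $ta(\lambda t^j)$, and $b/m\to a$.

Taking a cycle from each face as above shows that an embedding has at most $(2m+b)/(\ell+1)+o(m)$ faces. Conversely, in each finite tree-like cluster of cycles, a maximum family can be directed one cycle at a time so that it becomes arc-disjoint. Choose such a directed family uniformly at random in each cluster. By Lemma~\ref{host} and bounded differences, the unused arcs are within $o(1)$ of a constant kernel. Lemma~\ref{faces}, with one class and cycles of length $\ell+1$, attains the bound. Thus $1-2\gamma_j(c)=(2+a)/(j+2)$.
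\end{proof}

\begin{proof}[Proof of Theorem~\ref{packing}]
For (i), colour both arcs of each edge alike, and let the score be the number of monochromatic cycles that share no edge with another. For (ii), colour each edge as kept or deleted, and let the score be the number of kept edges minus the number of cycles with all edges kept.

In both cases the score is at most the parameter. Whp some colouring of $G(n,m)$ has a score within $\epsilon m$ of the parameter; in (i) we colour a maximum packing at random with many colours. By (T1), the score divided by $m$ converges along tame sequences, and changing $\epsilon^2m$ edges alters it by $O(\epsilon)$. Proposition~\ref{A} therefore bounds the upper limit of the normalised mean by the supremum of the score over admissible laws. Proposition~\ref{B} and~\eqref{transfer} bound the lower limit from below by the same number.
\end{proof}

\section{Discussion}\label{disc}

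Together with~\cite{RT} and~\cite{DKK}, Theorem~\ref{main} gives a first-order limit for $g(n,m)$ in every supercritical regime, and shows that the steps in~\eqref{RT} are joined by continuous curves.

Beyond the range of Theorem~\ref{explicit}, our description of these curves is variational, and we have no rate of convergence. It would be interesting to know whether $\gamma_j$ is monotone, and where it fails to be analytic.

Orientability played no role in Theorem~\ref{explicit}, because a finite tree of cycles can always be directed consistently. Once the chosen cycles form large clusters, it may become a real constraint. Is there a value of $c$ for which the non-orientable genus is smaller than $2g(n,m)$ by a constant factor?

Finally, Propositions~\ref{A} and~\ref{B} use the host graph mainly through (P2). We expect that they extend from cycles to all strictly $2$-balanced graphs, but we have not proved this.

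\end{document}
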